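# A short proof that the electrical Lie algebra of type A is symplectic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Pylyavskyy proved that the electrical Lie algebra $\mathfrak{el}_{2n}$ is isomorphic to $\mathfrak{sp}_{2n}$. We give a one-page proof that uses only the Jacobi identity and multiplication of matrix units. It needs no root systems, no Serre presentation and no filtration argument, and it works over every commutative ring in which $2$ is invertible.

## 1. The theorem and earlier proofs

Let $K$ be a commutative ring in which $2$ is invertible. The reader may take $K=\mathbb R$. The *electrical Lie algebra* $\mathfrak{el}_m$ is the Lie algebra over $K$ with generators $e_1,\dots,e_m$ and relations

$$
[e_i,e_j]=0\quad(|i-j|>1),\qquad [e_i,[e_i,e_j]]=-2e_i\quad(|i-j|=1).\tag{1}
$$

As usual, $\mathfrak{sp}_{2n}(K)=\{X: X^tJ+JX=0\}$, where $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$.

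**Theorem.** *For every $n\ge1$, we have $\mathfrak{el}_{2n}\cong\mathfrak{sp}_{2n}(K)$.*

### Earlier work

For $K=\mathbb R$ this is the theorem of Lam and Pylyavskyy [LP, Theorem 3.1]. They write down a homomorphism to $\mathfrak{sp}_{2n}$. For surjectivity, they generate $\mathfrak{gl}_n$ inside the image and then use the root-space structure of $\mathfrak{sp}_{2n}$. For injectivity, they quote the Serre presentation of the maximal nilpotent subalgebra of $\mathfrak{sl}_{2n+1}$. They then transfer its dimension bound to $\mathfrak{el}_{2n}$ by a leading-term argument in the free Lie algebra [LP, Lemma 5.1].

Berenstein, Gainutdinov and Gorbounov [BGG, Theorems 1.3–1.5 and 1.7] give a second proof, over $\mathbb C$ and with parameters, as part of a theory covering all Kac–Moody types. They embed $\mathfrak{el}_{2n}$ in $\mathfrak{sl}_{2n+1}$, exhibit an invariant vector and an invariant tridiagonal alternating form, and compare dimensions. Their embedding theorem also rests on the Serre presentation and a filtration argument. Further embeddings are constructed in the recent preprint [W]. I have seen only part of [W], so my comparison is with [LP] and [BGG].

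Su [Su, §2.2] deduces the structure of $\mathfrak{el}_{2n-1}$ from the theorem. Before [LP], in 't panhuis, Postma and Roozemond [IPR] obtained $\mathfrak{sp}_{2n}$ from a generic chain of $2n$ *extremal* generators, over algebraically closed fields of characteristic not $2$. They assume $[e_i,[e_i,y]]\in Ke_i$ for every element $y$, whereas (1) gives this only when $y$ is a generator.

### What is new

The contribution is the proof. It replaces each half of the original argument.

1. **Injectivity comes from a two-sided induction.** We build a candidate spanning set in two ways, by adjoining $e_1$ last or by adjoining $e_m$ last. The first description is visibly stable under $e_3,\dots,e_m$, and the second under $e_1,\dots,e_{m-2}$. For $m\ge4$ this covers every generator. In the whole induction only one bracket has to be computed, at $m=3$. This replaces both the Serre presentation and the filtration argument.

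2. **Surjectivity needs no separate argument.** We write $\mathfrak{sp}_{2n}$ as the space of symmetric matrices, in coordinates where the spanning set maps, up to signs, to the standard basis. This replaces the generation of $\mathfrak{gl}_n$ and the root theory.

The validity over any $K$ containing $\frac12$ is a by-product. Section 2 is the complete proof and uses no cited result.

## 2. The proof

Let $e_1,\dots,e_m$ be elements of a Lie algebra satisfying (1). For $1\le i\le j\le m$ put

$$
e_{ij}=[e_i,[e_{i+1},\dots[e_{j-1},e_j]\dots]],\qquad e_{ii}=e_i .
$$

Clearly $e_k$ commutes with $e_{ij}$ if $k<i-1$ or $k>j+1$. Also, since $e_j$ commutes with $e_i,\dots,e_{j-2}$,

$$
e_{ij}=[e_i,e_{i+1,j}]=[e_{i,j-1},e_j]\qquad(i<j).\tag{2}
$$

**Lemma.** *The span $S$ of the $e_{ij}$ is the subalgebra generated by $e_1,\dots,e_m$.*

*Proof.* It suffices to show that $[e_k,S]\subseteq S$ for every $k$. We use induction on $m$. For $m\le2$ this is immediate from (1), so let $m\ge3$.

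Let $A$ be the span of the $e_{ij}$ with $i\ge2$, and let $B$ be the span of those with $j\le m-1$. Both are subalgebras by induction. By (2) and the sentence before it,

$$
S\;=\;Ke_1+A+[e_1,A]\;=\;Ke_m+B+[B,e_m].
$$

If $k\ge3$, then $e_k$ lies in $A$ and commutes with $e_1$, so $\operatorname{ad}e_k$ preserves each summand of the first expression. Likewise, if $k\le m-2$, it preserves each summand of the second.

The only remaining case is $m=3$, $k=2$. Here $S=A+B+Ke_{13}$ and $e_2\in A\cap B$, so we need only check that $[e_2,e_{13}]\in S$. Expand this bracket using each of the two expressions (2):

$$
\begin{aligned}
{}[e_2,e_{13}]&=[e_2,[e_1,e_{23}]]=-[e_{12},e_{23}]-2e_{12},\\
[e_2,e_{13}]&=[e_2,[e_{12},e_3]]=\phantom{-}[e_{12},e_{23}]+2e_{23}.
\end{aligned}
$$

Adding and dividing by $2$ gives $[e_2,e_{13}]=e_{23}-e_{12}\in S$. ∎

**Proof of the theorem.** Let $\Omega=(\omega_{ij})$ be the $2n\times2n$ matrix with $\omega_{i,i+1}=1$, $\omega_{i+1,i}=-1$ and all other entries $0$. If $\varepsilon_1,\dots,\varepsilon_{2n}$ is the standard basis of $K^{2n}$, then

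$$
p_i=\varepsilon_1+\varepsilon_3+\dots+\varepsilon_{2i-1},\qquad q_i=\varepsilon_{2i}\qquad(1\le i\le n)
$$

is a basis in which the form $\Omega$ has matrix $J$. So $\Omega$ is invertible, and $\mathfrak{sp}_{2n}(K)\cong\{X:X^t\Omega+\Omega X=0\}$.

Writing $X=T\Omega$ turns this condition into $T=T^t$. Thus we may identify $\mathfrak{sp}_{2n}(K)$ with the symmetric matrices under the bracket

$$
\{T,U\}=T\Omega U-U\Omega T .
$$

A basis consists of the diagonal matrix units $E_{ii}$ and the matrices $F_{ij}=F_{ji}=E_{ij}+E_{ji}$ for $i<j$. From $E_{ab}\Omega E_{cd}=\omega_{bc}E_{ad}$ we read off

$$
\{E_{ii},E_{jj}\}=\omega_{ij}F_{ij},\qquad \{E_{ii},F_{ij}\}=2\omega_{ij}E_{ii}\qquad(i\ne j),\tag{3}
$$

$$
\{E_{ii},F_{i+1,j}\}=F_{ij}\qquad(j>i+1).\tag{4}
$$

By (3), $E_{ii}$ and $E_{jj}$ have bracket zero when $|i-j|>1$, and $\{E_{ii},\{E_{ii},E_{jj}\}\}=2E_{ii}$ when $|i-j|=1$. Hence

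$$
\varphi(e_i)=(-1)^iE_{ii}
$$

respects (1) and defines a homomorphism $\varphi:\mathfrak{el}_{2n}\to\mathfrak{sp}_{2n}(K)$.

By (3) and (4), $\varphi(e_{ij})=\pm F_{ij}$ for all $i<j$. So $\varphi$ maps the family $(e_{ij})_{i\le j}$, which spans $\mathfrak{el}_{2n}$ by the Lemma, term by term to a basis. Therefore $\varphi$ is an isomorphism. ∎

## 3. Complements

**Sources of the ingredients.** The $e_{ij}$ are the type A case of the elements $e_\alpha$ in [LP, Lemma 5.1]. The representation is also that of [LP], in different coordinates. Indeed, write the operators $(-1)^kE_{kk}\Omega$ in the basis consisting of the vectors $(-1)^ip_i$ followed by the vectors $(-1)^{i+1}q_i$. They become exactly the matrices in the proof of [LP, Theorem 3.1]. So we have also proved that their particular homomorphism is an isomorphism.

Tridiagonal alternating forms appear in this setting in [BGG], and earlier in Stoyanovsky's degeneration of $\mathfrak{sp}_{2n}$ to a nilpotent algebra (see [CG, §2.1]). Expanding a bracket of degree four in two ways and adding is the device behind Premet's identities for extremal elements (see [IPR, §2]).

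**Odd rank.** By the Lemma, the $e_{ij}$ with $j\le2n-1$ span $\mathfrak{el}_{2n-1}$. The homomorphism $e_i\mapsto(-1)^iE_{ii}$ sends them term by term to a basis of the symmetric matrices $T$ whose last row is zero. The last row of $T$ vanishes exactly when that of $X=T\Omega$ does. Hence $\mathfrak{el}_{2n-1}$ is isomorphic to the subalgebra of $\{X:X^t\Omega+\Omega X=0\}$ that annihilates the last coordinate functional. This is the odd symplectic Lie algebra, so we recover Su's theorem [Su, §2.2], now over $K$.

**The Serre presentation in type A.** If $-2e_i$ is replaced by $0$ in (1), the proof of the Lemma is unchanged, except that it gives $[e_2,e_{13}]=0$. The homomorphism $e_i\mapsto E_{i,i+1}$, with the ordinary commutator, sends $e_{ij}$ to $E_{i,j+1}$. So the same induction proves the Serre presentation of the strictly upper triangular matrices, which the earlier proofs take as an input.

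**The hypothesis on $2$ cannot be dropped.** Over a field of characteristic $2$ the relations (1) are homogeneous. Then $\mathfrak{el}_{2n}$ is positively graded, so it is either infinite-dimensional or nilpotent. For $n\ge2$ the algebra $\mathfrak{sp}_{2n}$ is finite-dimensional and contains the non-nilpotent algebra $\mathfrak{gl}_n$. So the theorem fails in characteristic $2$ for every $n\ge2$.
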